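\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}

\begin{document}
\title{Ratios of consecutive divisor counts without a sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Eberhard's theorem that each positive
rational equals $d(n+1)/d(n)$ for infinitely many $n$. The sieve theorem
behind the original proof is replaced by the pigeonhole principle.
\end{abstract}

\maketitle

Let $d(n)$ be the number of divisors of $n$. A conjecture of
Erd\H{o}s~\cite{Erd} asserts that the ratios $d(n+1)/d(n)$ are dense in the
positive reals. Eberhard~\cite{Ebe} settled it in the following strong form.

\begin{theorem*}
For all positive integers $u,v$ there are infinitely many positive integers
$n$ with $d(n+1)/d(n)=u/v$.
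\end{theorem*}

His proof develops an idea of Hasanalizade~\cite{Has}. It rests on the theorem
of Goldston, Graham, Pintz, and Y{\i}ld{\i}r{\i}m~\cite{GGPY} about products of
two primes in triples of linear forms, and hence on their sieve and the
Bombieri--Vinogradov theorem. (For a quantitative approach to these ratios,
through deep correlation estimates, see Tao and Ter\"av\"ainen~\cite{TT}.)
The proof below uses only the Chinese remainder theorem and two textbook
estimates of Chebyshev and Mertens: the $m$th prime is $O(m^2)$, and
$\sum_{p\le X}1/p\ll\log\log X$ for $X\ge3$.

The plan comes from Heath-Brown's treatment~\cite{HB84} of the case $u=v$,
which built on work of Spiro: construct $k$ linear forms such that any
coincidence $d(L_i(x))=d(L_j(x))$ yields a solution. Heath-Brown fixes $k$ and
finds a coincidence by sieving. We instead let $k$ grow, keeping the
coefficients below $\exp(k^{O(1)})$ (compare~\cite{HB87}, where sets of this
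size whose differences divide their elements are constructed). Integers of
this size typically have $O(\log k)$ prime factors, and that alone forces a
coincidence.

\begin{lemma*}
Let $C\ge1$ and let $k$ be sufficiently large in terms of $C$. For
$1\le i\le k$ let $L_i(x)=a_ix+b_i$, where $a_i,b_i\le\exp(k^C)$ are coprime
positive integers. Then $d(L_i(x))=d(L_j(x))$ for some positive integer $x$
and some $i<j$.
\end{lemma*}

\begin{proof}
Let $X=\lceil\exp(2k^C)\rceil$ and pick $x\in\{1,\dots,X\}$ uniformly at
random, so that $2\le L_i(x)\le2X^{3/2}$. As $(a_i,b_i)=1$, a given positive
integer $m$ divides $L_i(x)$ with probability at most $1/m+1/X$. Hence
$L_i(x)$ fails to be squarefree with probability at most
\[
  \sum_{2\le m\le 2X^{3/4}}\Bigl(\frac1{m^2}+\frac1X\Bigr)
  \le\frac{\pi^2}6-1+2X^{-1/4}<0.65.
\]
At most one prime factor of $L_i(x)$ exceeds $X$, so its expected number of
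distinct prime factors is at most $1+\sum_{p\le X}2/p\ll_C\log k$. By Markov's
inequality, with probability at least $0.35-o(1)>1/3$ the number $L_i(x)$ is
squarefree and has at most $k/4$ prime factors. For some $x$ this therefore
holds for more than $k/3$ indices $i$. For these indices $d(L_i(x))$ lies in
$\{2,4,\dots,2^{\lfloor k/4\rfloor}\}$, so two of the values agree.
\end{proof}

It remains to construct the forms. Fix $u,v$ and let $k$ be large. Call a
positive integer \emph{small} if it is at most $\exp(k^{O(1)})$, where implied
constants depend only on $u,v$. A product of $k^{O(1)}$ small numbers is small,
and a small number has at most $k^{O(1)}$ prime factors, counted with
multiplicity. We write $\nu_p$ for the $p$-adic valuation.

First we write down $k$ integers, every two of which encode the ratio $u/v$.
Put
\[
  \alpha=u^2-1,\quad \beta=v(u+v)-1,\qquad
  \alpha'=v^2-1,\quad \beta'=u(u+v)-1,
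\]
so that
\[
  \alpha+\beta=\alpha'+\beta',\qquad
  \frac{(\alpha+1)(\beta+1)}{(\alpha'+1)(\beta'+1)}=\frac uv.
\]
Split the first $2k^5$ primes into two sets of equal size, with products $P$
and $Q$, and let $p_1,\dots,p_k,q_1,\dots,q_k$ be the next $2k$ primes. Define
\begin{gather*}
  y_i=Pp_i^{\alpha}p_{i+1}^{\beta},\qquad
  z_i=Qq_i^{\alpha'}q_{i+1}^{\beta'}\qquad(1\le i<k),\\
  s_i=y_1\cdots y_{i-1}\,z_i\cdots z_{k-1}\qquad(1\le i\le k),
\end{gather*}
and let $s_{ij}=(s_i,s_j)$. For $i<j$ we have $s_j/s_{ij}=y_i\cdots y_{j-1}$
and $s_i/s_{ij}=z_i\cdots z_{j-1}$, whence
\begin{equation}\label{eq:ratio}
  \frac{d(s_j/s_{ij})}{d(s_i/s_{ij})}
  =\frac{d(P^{j-i})\,(\alpha+1)(\alpha+\beta+1)^{j-i-1}(\beta+1)}
        {d(Q^{j-i})\,(\alpha'+1)(\alpha'+\beta'+1)^{j-i-1}(\beta'+1)}
  =\frac uv.
\end{equation}
(The discrepancy between $(\alpha+1)(\beta+1)$ and $\alpha+\beta+1$ is also
what drives~\cite{Ebe}.) Let $W=(s_1s_k)^2$. This number is small and is
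divisible by every prime up to $k^5$. Since $s_i\mid s_1s_k$, we have
$\nu_p(s_i)<\nu_p(W)$ for all primes $p\mid W$.

Next we find small integers $h_1<\dots<h_k$ such that
\begin{equation}\label{eq:h}
  (h_i,W)=s_i,\qquad h_j-h_i=s_{ij}t_{ij}\quad(i<j),
\end{equation}
where the $t_{ij}$ are integers coprime to $W$ and to each other. Prescribe
$h_i$ modulo $W$ by requiring, for each prime $p\mid W$, that
\[
  h_i\equiv
  \begin{cases}
    p^{\nu_p(s_i)}&\text{if }p\mid PQ,\\
    i\,p^{\nu_p(s_i)}&\text{otherwise,}
  \end{cases}
  \pmod{p^{\nu_p(W)}}.
\]
In the first case the $k$ exponents $\nu_p(s_i)$ are distinct. In the second
case $p>k$, so the multipliers $i$ are distinct and nonzero modulo $p$. Either
way $\nu_p(h_i)=\nu_p(s_i)$ and $\nu_p(h_j-h_i)=\nu_p(s_{ij})$, which gives
\eqref{eq:h} with $(t_{ij},W)=1$.

To make the $t_{ij}$ pairwise coprime, choose each $h_i$ independently and
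uniformly from the $W^2$ members of its residue class in $(iW^3,(i+1)W^3]$.
Given two distinct pairs of indices, each contains an index missing from the
other. Conditioning on the $h_i$ at all other indices, we see that a prime
$p\nmid W$ divides both of the corresponding differences with probability at
most $(1/p+1/W^2)^2\le2/p^2+2/W^4$. All the differences lie in $(0,kW^3)$, so
the probability that some two of the $t_{ij}$ share a prime factor is at most
\[
  k^4\sum_{k^5<p<kW^3}\Bigl(\frac2{p^2}+\frac2{W^4}\Bigr)
  \le\frac2k+\frac{2k^5}W<1,
\]
as $W\ge2^{k^5}$. Thus suitable $h_i$ exist, and we fix them.

The factors $t_{ij}$ are unwanted, and we cancel their effect by adjoining
further primes, a device used in~\cite{GGPY}. Write $t_{ji}=t_{ij}$ and
\[
  T=\prod_{i<j}t_{ij},\qquad t_i=\prod_{j\ne i}t_{ij}.
\]
Form $r_i$ from $T/t_i$ by replacing each prime with a new one, keeping its
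exponent, so that $W,T,r_1,\dots,r_k$ are pairwise coprime. Since $WT$ is
small, the new primes can be taken from among the first $k^{O(1)}$ primes, and
then each $r_i$ is small. For $i\ne j$ we have
\begin{equation}\label{eq:balance}
  d(t_ir_i/t_{ij})=d(t_i/t_{ij})\,d(T/t_i)=d(T/t_{ij}),
\end{equation}
which is symmetric in $i$ and $j$.

Now let $M=W(Tr_1\cdots r_k)^2$. By the Chinese remainder theorem there is an
integer $N\in[1,M]$ with
\[
  N\equiv0\bmod W,\qquad
  N\equiv h_j-2h_i\bmod t_{ij}^2\ \ (i<j),\qquad
  N\equiv r_i-h_i\bmod r_i^2.
\]
These congruences imply that
\begin{equation}\label{eq:gcd}
  (N+h_i,M)=s_it_ir_i\qquad(1\le i\le k).
\end{equation}
Indeed, $(N+h_i,W)=s_i$ and $(N+h_i,r_i^2)=r_i$. For $j\ne i$, the number
$N+h_i$ is congruent to $s_{ij}t_{ij}$ or $2s_{ij}t_{ij}$ modulo $t_{ij}^2$,
and $(2s_{ij},t_{ij})=1$, so $(N+h_i,t_{ij}^2)=t_{ij}$. Lastly, a prime
dividing $M$ but not $Wt_ir_i$ divides $t_jr_j$ for some $j\ne i$. It then
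divides $N+h_j$ but not $h_j-h_i=\pm s_{ij}t_{ij}$, so it does not divide
$N+h_i$.

By \eqref{eq:gcd}, each of the forms
\[
  L_i(x)=\frac{Mx+N+h_i}{s_it_ir_i}\qquad(1\le i\le k)
\]
has coprime positive integer coefficients, and these coefficients are small.
As $s_it_ir_i$ divides $\sqrt M$, the leading coefficient is divisible by every
prime factor of $M$, so all values of $L_i$ are coprime to $M$. The lemma
supplies $x\ge1$ and $i<j$ with $d(L_i(x))=d(L_j(x))$. Put
$n=(Mx+N+h_i)/(h_j-h_i)$. Then
\[
  n=\frac{s_i}{s_{ij}}\cdot\frac{t_ir_i}{t_{ij}}\cdot L_i(x),\qquad
  n+1=\frac{s_j}{s_{ij}}\cdot\frac{t_jr_j}{t_{ij}}\cdot L_j(x),
\]
and in each product the three factors are pairwise coprime integers. Therefore
\eqref{eq:ratio} and \eqref{eq:balance} give $d(n+1)/d(n)=u/v$. Finally,
$n\ge s_i/s_{ij}\ge Q>k$, and $k$ may be taken as large as we please, so there
are infinitely many such $n$.\qed

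\end{document}
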